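# Hyperbolic cone structures from Nil by one power series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Porti's theorems on regenerating hyperbolic, Euclidean and spherical structures from a Nil orbifold. A recursion extends the Nil coframe to a power series of flat connections, and the imaginary part of this series is an orthonormal coframe for the required metric. The proof gives a global bi-Lipschitz model of the collapse and explicit asymptotic constants. The published statement omits a hypothesis. We give a counterexample, and we prove the theorems for exactly those orbifolds for which they hold.

## 1. Introduction

Let $\mathcal O$ be a closed Nil 3-orbifold whose ramification locus $\Sigma$ is a circle transverse to the Seifert fibration. Put $M=\mathcal O-\Sigma$. Write the Nil metric as $\theta_1^2+\theta_2^2+\theta_3^2$, where $\theta_1,\theta_2$ are closed and $d\theta_3=-\theta_1\wedge\theta_2$. The fibres are the *vertical* direction and $\ker\theta_3$ is the *horizontal* one. After a dilation of Nil we may assume that $\Sigma$ has length $1$. Let $V$ be the resulting volume of $\mathcal O$.

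Let $G\subset O(2)$ be the point group of the Euclidean base orbifold. Consider the condition

$$G\text{ contains a rotation of order at least }3.\tag{$*$}$$

**Theorem A.** *Assume $(*)$. For some $\varepsilon>0$ there is a family of hyperbolic cone metrics $ds^2_\alpha$ on the underlying space of $\mathcal O$, with singular set $\Sigma$, parametrized by the cone angle $\alpha\in(\pi-\varepsilon,\pi)$. As quadratic forms, uniformly on $M$,*

$$ds^2_\alpha=(1+O(k))\cdot\tfrac34\left(k^2(\theta_1^2+\theta_2^2)+k^4\theta_3^2\right),\qquad k=\Big(\frac{\pi-\alpha}{2V}\Big)^{1/3}.\tag{1}$$

*As $\alpha\to\pi^-$ these cone manifolds converge to a point. Rescaled by $(\pi-\alpha)^{-1/3}$, they converge to the Euclidean base of the Seifert fibration. Rescaled by $(\pi-\alpha)^{-1/3}$ horizontally and $(\pi-\alpha)^{-2/3}$ vertically, they converge to $\mathcal O$ with a Nil metric.*

The first two limits are Gromov–Hausdorff limits, and the third is bi-Lipschitz. The Dehn filling coefficients in the next theorem are recalled in §4.

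**Theorem B.** *Assume $(*)$. There are a neighbourhood $U$ of $(2,0)$ in $\mathbb R^2$ and $C^1$ functions $f\le2\le g$ on $(-\varepsilon,\varepsilon)$, with $f$ concave, $g$ convex, $f=g=2$ on $[0,\varepsilon)$, and*

$$\lim_{q\to0^-}\frac{2-f(q)}{|q|^{3/2}}=\lim_{q\to0^-}\frac{g(q)-2}{|q|^{3/2}}=\frac1{\pi\sqrt{27V}},$$

*such that $(p,q)\in U$ is the Dehn filling coefficient of*

- *a hyperbolic structure on $M$, if $p>g(q)$;*
- *a Euclidean structure, if $p=g(q)$ and $q<0$;*
- *a spherical structure, if $f(q)\le p<g(q)$ and $q<0$.*

*If $f(q)<p<2$ there are two different spherical structures. They merge on $p=f(q)$, $q<0$, where local rigidity therefore fails. Each $(2,q)\in U$ is also the coefficient of a codimension two foliation, which is transversely hyperbolic, Euclidean or spherical according as $q>0$, $q=0$ or $q<0$.*

**Proposition C.** *If $(*)$ fails, the underlying space of $\mathcal O$ has no hyperbolic cone structure with singular set $\Sigma$, so the conclusions of Theorems A and B are false. There are orbifolds $\mathcal O$ for which $(*)$ fails.*

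### Previous work

Theorems A and B, apart from (1) and the formula for the limit in terms of $V$, are due to Porti [8]. I know of no other proof. (The spherical cases of Theorem B are misprinted there as $q>0$.)

Porti proves that the character variety of $M$ is smooth at a dihedral character, using Thurston's dimension bound and a Mayer–Vietoris computation. He constructs an equivariant slice of representations, matches its 2-jet with the Nil holonomy, and glues developing maps. He finds the order and sign of the change of cone angle by contradiction, using Schläfli's formula. Whitney's theorem on pleats then describes the Dehn filling space.

Condition $(*)$ is not stated in [8], but it is used in Lemma 10.2 there, where the matrices commuting with $G$ are taken to be scalar. A similar obstruction over hyperbolic bases is noted in [9]. Cooper, Danciger and Wienhard [2, §5.4] exhibit Nil inside a limit of hyperbolic geometry, and refer to [8] for the regeneration.

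### What is new

The proof is new. It uses no character varieties, no gluing of developing maps, and neither Schläfli's formula nor Whitney's theorem. The decisive cubic coefficient is computed directly and equals $2V$. Theorem B reduces to counting the real zeros of a perturbed cubic. Estimate (1), the general values of the constants, and Proposition C also go beyond [8].

Besides basic facts on Nil lattices, we use Hodge theory on a compact manifold, the local integrability of flat connections, the implicit function theorem and Rouché's theorem. A theorem of Kojima is used only for Proposition C.

The parameters $(s,\tau)$ and the odd/even symmetry below come from [8]. The recursion is the classical one of deformation theory; compare [3]. Reading a flat connection as a rotation part plus a coframe is Cartan's method. For the use of generalized complex numbers to treat all curvatures together, see [7] and its references.

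## 2. Set-up

Regard Nil as $\mathbb R^3$ with the product $u\cdot v=u+v+\frac12(u_1v_2-u_2v_1)e_3$. Embed $O(2)$ in $SO(3)$ by $Q\mapsto\operatorname{diag}(Q,\det Q)$. Then $\operatorname{Isom}(\mathrm{Nil})=\mathrm{Nil}\rtimes O(2)$, and $\mathcal O=\Gamma\backslash\mathrm{Nil}$ for a discrete cocompact group $\Gamma$. The subgroup $\Lambda=\Gamma\cap\mathrm{Nil}$ is a lattice of finite index, and $\Gamma/\Lambda=G$. The manifold $P=\Lambda\backslash\mathrm{Nil}$ is a circle bundle over a torus with nonzero Euler number [1, 10]. In particular $\theta_1,\theta_2$ give a basis of $H^1(P;\mathbb R)$.

In the coordinates $(x,y,z)\mapsto(xe_1)\cdot(ye_2+ze_3)$, the left-invariant coframe is

$$\theta_1=dx,\qquad\theta_2=dy,\qquad\theta_3=dz+y\,dx.$$

**The tube.** Point stabilizers in $\Gamma$ are conjugate into $O(2)$. They contain no nontrivial element of $SO(2)$, since such an element fixes a vertical line. So they have order at most $2$, and we may assume that one lift of $\Sigma$ is the $x$-axis, fixed by $\mu=\operatorname{diag}(1,-1,-1)\in\Gamma$. No element of $\Gamma$ reverses this axis, since it would enlarge a point stabilizer. Hence the stabilizer of the axis is generated by $\mu$ and $x\mapsto x+1$.

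Put $y+iz=re^{i\varphi}$. For small $r_0$, the set $\{r\le3r_0\}$, with $x\in\mathbb R/\mathbb Z$ and $\varphi\in\mathbb R/\pi\mathbb Z$, is an embedded tube about $\Sigma$. Let $N=\{r\le r_0\}$. Let $\overline M$ be the compact manifold obtained from $M$ by adding the torus $r=0$ in the coordinates $(x,r,\varphi)$. On this torus, the meridian $m$ is the $\varphi$-circle and the longitude $l$ is the $x$-circle.

**Forms.** Let $\Omega^n$ be the space of smooth $\mathbb R^3$-valued $n$-forms $\eta$ on Nil with $\gamma^*\eta=\bar\gamma\eta$ for all $\gamma\in\Gamma$, where $\bar\gamma\in G$ is the linear part. These are the $G$-equivariant forms on $P$, or forms on $\mathcal O$ with values in a flat bundle. Give them the $C^2$ norm. The cross product defines the bracket $[\eta\otimes u,\zeta\otimes v]=\eta\wedge\zeta\otimes(u\times v)$.

Call a form *horizontal* if its values lie in $\mathbb Re_1+\mathbb Re_2$, and *vertical* if they lie in $\mathbb Re_3$. Subscripts $h$ and $v$ denote these two parts. The coframe $\theta=\sum\theta_ie_i$ belongs to $\Omega^1$, and

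$$d\theta_h=0,\qquad d\theta_v+\tfrac12[\theta_h,\theta_h]=0.\tag{2}$$

Thus the connection $w\theta_h+w^2\theta_v$ has curvature $w^3[\theta_h,\theta_v]$. We shall move this curvature onto $\Sigma$, where it becomes a change of cone angle.

Call a power series in $w$ *graded* if its odd coefficients are horizontal and its even coefficients are vertical. The bracket of two graded series is graded.

Call a form *axial* if on $N$ it is a scalar form times $e_1$. The bracket of two axial forms vanishes on $N$.

Fix a smooth function $0\le\chi(r)\le1$, equal to $1$ for $r\le r_0$ and to $0$ for $r\ge2r_0$. Define forms supported in the tube by

$$\xi=\chi(r)(ye_2+ze_3),\qquad\psi=-\tfrac1\pi\chi(2r)\,d\varphi\;e_1,\qquad\beta=d\psi.$$

Then $\xi\in\Omega^0$. The form $\psi$ is singular along $\Sigma$ but smooth on $\overline M$. The form $\beta$ vanishes near $\Sigma$ and extends by zero to a closed element of $\Omega^2$. Both $\psi$ and $\beta$ are axial and supported in $N$, so they have zero bracket with every axial form.

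For $\eta\in\Omega^2$ put

$$I(\eta)=\int_{\mathcal O}\theta_1\wedge\eta_1+\theta_2\wedge\eta_2.$$

The scalar part of $\beta$ has integral $1$ over a cross-section of the tube. Also $[\theta_h,\theta_v]=\theta_2\wedge\theta_3\,e_1-\theta_1\wedge\theta_3\,e_2$. Hence

$$I(\beta)=1,\qquad I([\theta_h,\theta_v])=2V.\tag{3}$$

We assume $(*)$ until §7. It is used only in the next lemma.

**Lemma 1.** *A closed form $\eta\in\Omega^2$ is exact if and only if $I(\eta)=0$.*

*Proof.* Averaging over $G$ gives

$$H^1(\Omega)=(H^1(P;\mathbb R)\otimes\mathbb R^3)^G=\operatorname{Hom}_G(\mathbb R^2,\mathbb R^3).$$

A linear map commuting with a rotation of order at least $3$ has image in $\mathbb R^2=\mathbb C$ and is a complex scalar. If it also commutes with $\mu$, the scalar is real. So $\theta_h$ spans $H^1(\Omega)$. Poincaré duality on $P$ is $G$-invariant, so it pairs $H^2(\Omega)$ perfectly with $H^1(\Omega)$. The pairing with $\theta_h$ is $I$. ∎

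## 3. The power series

For $0\le t\le1$, the map $\kappa_t(u)=u\cdot(-t\xi(u))$ of Nil commutes with $\Gamma$. It is the identity outside the tube, and in the tube

$$\kappa_t(x,y,z)=\big(x,(1-t\chi)y,(1-t\chi)z\big).$$

So $\kappa_t(N)\subset N$, and $\kappa=\kappa_1$ retracts $N$ onto $\Sigma$. The pullback to the $x$-axis of any $\eta\in\Omega^n$ has values fixed by $\mu$. Therefore **$\kappa^*\eta$ is always axial.** For an axial 1-form $\zeta$, write $\int_\Sigma\zeta$ for the integral of its scalar part.

**Lemma 2.** *There is a bounded linear operator $T$ from closed axial 2-forms to axial 1-forms such that*

$$\eta=I(\eta)\beta+dT\eta,\qquad\int_\Sigma T\eta=0.$$

*It takes horizontal forms to horizontal forms and vertical forms to vertical forms.*

*Proof.* Let $K$ be $d^*$ composed with the Green operator of $P$. Then $dK$ is the identity on exact forms. The operator $K$ is bounded in $C^2$, since elliptic regularity and Sobolev embedding give $C^2\subset W^{2,4}\xrightarrow{K}W^{3,4}\subset C^2$.

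Let $J$ be the usual homotopy operator obtained by integrating along $\kappa_t$, so that $1-\kappa^*=dJ+Jd$. It is bounded in $C^2$, and it preserves axial forms because $\kappa_t(N)\subset N$. The operators $K$, $J$ and $\kappa^*$ act componentwise and preserve equivariance.

The form $\eta'=\eta-I(\eta)\beta$ is axial, and it is exact by Lemma 1. So $\zeta=\kappa^*K\eta'+J\eta'$ is axial, and

$$d\zeta=\kappa^*\eta'+(\eta'-\kappa^*\eta')=\eta'.$$

Put $T\eta=\zeta-(\int_\Sigma\zeta)\,\kappa^*\theta_h$. Both identities hold, because $\kappa^*\theta_h$ is closed and has integral $1$ on $\Sigma$. If $\eta$ is horizontal, so is every term. If $\eta$ is vertical, then $I(\eta)=0$, so $\zeta$ is vertical and $\int_\Sigma\zeta=0$. ∎

**Lemma 3.** *There are a convergent graded series $B=\sum_{n\ge1}B_nw^n$ of axial 1-forms and a convergent odd real series $c=\sum c_nw^n$ such that*

$$dB+\tfrac12[B,B]=c\,\beta,\qquad\int_\Sigma B=w,\qquad c=2Vw^3+O(w^5),$$

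*with $B_1=\kappa^*\theta_h$ and $B_2=\kappa^*\theta_v$.*

*Proof.* We must solve

$$dB_n+R_n=c_n\beta,\qquad\text{where }R_n=\tfrac12\sum_{0<\nu<n}[B_\nu,B_{n-\nu}].$$

By (2), the given $B_1,B_2$ solve this with $c_1=c_2=0$. Let $n\ge3$, and suppose the earlier equations hold. The form $R_n$ vanishes on $N$, so it is axial. It is closed, since

$$dR_n=\sum_\nu[dB_\nu,B_{n-\nu}]=\sum_\nu c_\nu[\beta,B_{n-\nu}]-\sum_\nu[R_\nu,B_{n-\nu}]=0.$$

Here the brackets with $\beta$ vanish because the $B_\nu$ are axial, and the last sum vanishes by the Jacobi identity. Define

$$c_n=I(R_n),\qquad B_n=-TR_n.$$

By induction, $R_n$ and $B_n$ are horizontal for odd $n$ and vertical for even $n$. So $B$ is graded and $c$ is odd. Only $B_1$ has nonzero integral on $\Sigma$.

The form $[\theta_h,\theta_v]$ is closed by (2), and $R_3=\kappa^*[\theta_h,\theta_v]$ is cohomologous to it. Hence $c_3=2V$ by (3).

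For some constant $C$ we have $\|B_n\|\le C\sum_\nu\|B_\nu\|\|B_{n-\nu}\|$ for all $n\ge2$. So $\sum\|B_n\|w^n$ is majorized by the analytic solution of $b=\|B_1\|w+Cb^2$ with $b(0)=0$. Thus $B$ converges for small $w$, and so does $c=\frac12I([B,B])$. ∎

Since $[B,\psi]=[\psi,\psi]=0$, the connection $B-c\psi$ is flat on $\overline M$. We now undo the effect of $\kappa$ by the gauge transformation $\exp Y$, where $Y=w\xi_h+w^2\xi_v$. The transformed connection is

$$A=e^{-\operatorname{ad}Y}(B-c\psi)+\sum_{n\ge0}\frac{(-\operatorname{ad}Y)^n}{(n+1)!}\,dY.\tag{4}$$

This is a graded series $\sum A_nw^n$ with real coefficients, convergent in $C^2(\overline M)$. It satisfies $dA+\frac12[A,A]=0$ for small real $w$, and hence as a power series. Its first coefficients are

$$A_1=B_1+d\xi_h=\theta_h,\qquad A_2=B_2+d\xi_v-[\xi_h,B_1]-\tfrac12[\xi_h,d\xi_h]=\theta_v.\tag{5}$$

Outside the tube this is clear. In the tube it follows from $[\xi_h,d\xi_h]=0$ and

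$$B_1=dx\,e_1+d((1-\chi)y)\,e_2,\qquad B_2=\big(d((1-\chi)z)+(1-\chi)y\,dx\big)e_3,\qquad[\xi_h,B_1]=-\chi y\,dx\,e_3.$$

In the Nil metric, $|\xi|=O(r)$ and $|\psi|=O(1/r)$. Therefore $(e^{-\operatorname{ad}Y}-1)\psi$ converges in the supremum norm of the Nil metric on $M$. By (4), **the series $A+c\psi$ also converges in that norm.**

## 4. From the series to metrics

For real $\tau$ let $\mathbb R_\tau=\mathbb R[j]/(j^2+\tau)$. Write $\operatorname{Re}$ and $\operatorname{Im}$ for the coefficients of $1$ and $j$. Let $X_\tau$ be the complete simply connected 3-space of curvature $-\tau$, with a base point $o$ and $T_oX_\tau=\mathbb R^3$.

The Lie algebra of $\operatorname{Isom}(X_\tau)$ is $\mathbb R^3\otimes\mathbb R_\tau$ with the cross product. Here $\mathbb R^3$ consists of the infinitesimal rotations about $o$, and $ju$ is the infinitesimal translation with velocity $u$ at $o$. Let $L$ be the geodesic through $o$ tangent to $e_1$. For $a\in\mathbb R_\tau$, the isometry $\exp(ae_1)$ rotates about $L$ by $\operatorname{Re}a$ and translates along $L$ by $\operatorname{Im}a$.

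Use cylindrical coordinates about $L$: distance $\rho$, angle $\Phi$ and height $Z$. The universal cover of a thin punctured tube about $L$ is $(0,\rho_0)\times\mathbb R_\tau$, with coordinates $(\rho,\Phi+jZ)$. An *end of Dehn type* [11] is its quotient by a lattice of translations of $\mathbb R_\tau$. If $m$ and $l$ translate by $\mathbf m$ and $\mathbf l$, the *Dehn filling coefficient* $(p,q)\in\mathbb R^2$ is defined by

$$p\,\mathbf m+q\,\mathbf l=2\pi.$$

It is unchanged by scaling the metric. If $q=0$ and $p>0$, the completion of the end adds a closed geodesic with cone angle $2\pi/p$. As in [8], the same equation, applied to the holonomy, defines the coefficient of a transversely geometric foliation.

**Now substitute $w=s+j$, with $s$ and $\tau$ real and small.** We have

$$\operatorname{Re}w^n=\sum_\nu\binom n{2\nu}s^{n-2\nu}(-\tau)^\nu,\qquad\operatorname{Im}w^n=\sum_\nu\binom n{2\nu+1}s^{n-2\nu-1}(-\tau)^\nu.$$

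So all our series become analytic functions of $(s,\tau)$ near the origin. In particular $A$ becomes a flat connection with values in the Lie algebra of $\operatorname{Isom}(X_\tau)$. Put $E=\operatorname{Im}A$.

**Proposition 4.** *Let $(s,\tau)$ be sufficiently small.*

1. *If $s>0$, then $|E|^2$ is a metric of curvature $-\tau$ on $M$, with an end of Dehn type.*
2. *If $s=0$, then $\ker E$ defines a codimension two foliation of $M$, transversely modelled on the plane of curvature $-\tau$.*

*In both cases $\mathbf m=\pi+c(w)$ and $\mathbf l=w$.*

*Proof. Nondegeneracy.* For even $n$, the polynomial $\operatorname{Im}w^n$ is divisible by $s$. Since $A$ is graded, we can write

$$E=\Theta_h+2s\,\Theta_v,$$

where $\Theta$ depends analytically on $(s,\tau)$ in $C^2(\overline M)$. By (5), $\Theta=\theta$ at $(s,\tau)=(0,0)$.

On $\partial\overline M$ we have $Y=0$. So by (4) the pullback of $\Theta$ to $\partial\overline M$ is a multiple of $e_1$. Hence $\Theta_1\wedge\Theta_2\wedge\Theta_3$ vanishes at $r=0$, for all $(s,\tau)$. Since $\theta_1\wedge\theta_2\wedge\theta_3=r\,dx\wedge dr\wedge d\varphi$, we may divide by $r$ and obtain

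$$\Theta_1\wedge\Theta_2\wedge\Theta_3=\lambda\;\theta_1\wedge\theta_2\wedge\theta_3,\tag{6}$$

with $\lambda$ jointly continuous in $(s,\tau)$ and the point of $\overline M$. At $(s,\tau)=(0,0)$ we have $\lambda\equiv1$. By compactness, $\lambda>0$ on $\overline M$ for all small $(s,\tau)$. Thus on $M$ the form $E$ has rank $3$ if $s>0$, and rank $2$ if $s=0$.

*Local structure.* Since $A$ is flat, locally $A=F^{-1}dF$ for a map $F$ into $\operatorname{Isom}(X_\tau)$, unique up to left multiplication by a constant. Changing the local lift to Nil multiplies $F$ on the right by an element of $G$, which fixes $o$. So the maps $D=F\cdot o$ are well defined up to isometries of $X_\tau$, and $dD=F_*E$.

If $s>0$, these maps are local isometries for $|E|^2$. If $s=0$, then $A$ takes values in $\mathbb Re_3+\mathbb Rje_1+\mathbb Rje_2$. This is the Lie algebra of the stabilizer of the totally geodesic plane tangent to $e_1,e_2$. That stabilizer contains $G$. Choosing $F$ in it, the maps $D$ are submersions to the plane, and they define the foliation.

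*Holonomy of the end.* On $N$ write $B-c\psi=a\,e_1$. The $\mathbb R_\tau$-valued form $a$ is closed. On $\partial\overline M$ the form $B$ is pulled back from $\Sigma$, so

$$\int_ma=c(w),\qquad\int_la=w.$$

On the universal cover of a collar of $\partial\overline M$, formula (4) lets us take $F=\exp((\int a)e_1)\exp Y$. Then

$$D=\exp\big((\textstyle\int a)\,e_1\big)\cdot\sigma(y,z),\qquad\sigma(y,z)=\exp(wye_2+w^2ze_3)\cdot o.$$

The half-turn about $L$ takes $\sigma(y,z)$ to $\sigma(-y,-z)$. So the holonomies of $m$ and $l$ are $\exp((\pi+c(w))e_1)$ and $\exp(we_1)$. The vectors $\pi+c(w)$ and $w$ are close to $\pi$ and $j$, so they generate a lattice $\mathcal L\subset\mathbb R_\tau$.

*Shape of the end.* Fix $(s,\tau)$ with $s>0$. We have $\sigma(0)=o$ and $d\sigma_0(y,z)=ye_2+2sze_3$. Hence the normal coordinate $\rho e^{i\Phi}$ of $\sigma$ is $r$ times a smooth function of $(r,\varphi)$, and this function equals $\cos\varphi+2is\sin\varphi$ at $r=0$. So near $r=0$ the cylindrical coordinates of $\sigma$ are smooth in $(r,\varphi)$, the ratio $\rho/r$ is smooth and positive, and $\Phi$ increases by $\pi$ when $\varphi$ does.

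The cylindrical coordinates of $D$ therefore define a $C^1$ map

$$\overline D:\ \text{a collar of }\partial\overline M\longrightarrow[0,\rho_0)\times\mathbb R_\tau/\mathcal L.$$

It takes boundary to boundary, and it takes $m,l$ to the generators $\pi+c(w),w$ of $\mathcal L$.

The volume form of $X_\tau$ is $\rho\,d\rho\wedge d\Phi\wedge dZ$ times a function that is positive up to $\rho=0$. By (6), its pullback is $\pm2s\lambda\,r\,dx\wedge dr\wedge d\varphi$. So the Jacobian of $\overline D$ is nonzero even at $r=0$. On the boundary torus, $\overline D$ is then a covering that induces an isomorphism on $\pi_1$, hence a diffeomorphism. By compactness, $\overline D$ is a diffeomorphism between neighbourhoods of the two boundary tori. It is isometric off the boundary, so the end is of Dehn type. ∎

## 5. Proof of Theorem A

By Proposition 4, we obtain a cone manifold when $s>0$ and $\operatorname{Im}c(w)=0$. Since $w^3=(s^3-3s\tau)+j(3s^2-\tau)$, Lemma 3 gives

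$$\operatorname{Im}c(w)=2V(3s^2-\tau)+O\big((s^2+|\tau|)^2\big).$$

By the implicit function theorem, this vanishes along an analytic curve $\tau=3s^2+O(s^4)$. For small $s>0$ on this curve we have $\tau>0$, so $ds_\alpha^2=\tau|E|^2$ has curvature $-1$. Its cone angle is

$$\alpha=\pi+\operatorname{Re}c(w)=\pi-16Vs^3+O(s^5).$$

This analytic function is strictly decreasing for small $s>0$. So $\alpha\in(\pi-\varepsilon,\pi)$ parametrizes the family. Moreover $k=2s+O(s^3)$ and $\tau=\frac34k^2+O(k^4)$.

On the curve, $E=\operatorname{Im}(A+c\psi)$. By (5) and the last statement of §3,

$$E=\theta_h+2s\,\theta_v+O(s^2)=\theta_h+k\,\theta_v+O(k^2),$$

uniformly on $M$ in the Nil norm. On a Nil unit vector, $\theta_h+k\theta_v$ has norm at least $k$. So the relative error is $O(k)$, which proves (1).

In particular, $ds^2_\alpha$ is bi-Lipschitz to the Nil metric on $M$, whose completion is the underlying space of $\mathcal O$. Hence the cone manifold has that underlying space, and its singular set is $\Sigma$.

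The three limits now follow from (1).

- The diameter is $O(k)$, so the cone manifolds converge to a point.
- After rescaling by $(\pi-\alpha)^{-1/3}$, the metric is $(1+O(k))$-bi-Lipschitz to a fixed multiple of $\theta_1^2+\theta_2^2+k^2\theta_3^2$. For this metric the Seifert fibration is a Riemannian submersion onto a fixed Euclidean orbifold, with fibres of length $O(k)$. So the limit is that orbifold.
- After rescaling by $(\pi-\alpha)^{-1/3}$ horizontally and $(\pi-\alpha)^{-2/3}$ vertically, the metric is $(1+O(k))$-bi-Lipschitz to the fixed Nil metric $\frac34\big((2V)^{-2/3}(\theta_1^2+\theta_2^2)+(2V)^{-4/3}\theta_3^2\big)$. ∎

**Remark.** The singular geodesic has length $\sqrt\tau$, and (1) gives the volume. Thus

$$\frac{\operatorname{length}\Sigma}{(\pi-\alpha)^{1/3}}\to\frac{\sqrt3}{2\,(2V)^{1/3}},\qquad\frac{\operatorname{vol}}{(\pi-\alpha)\operatorname{length}\Sigma}\to\frac38.$$

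This recovers [8, Proposition 1.3] and evaluates the first limit, which is computed in [8] for one example.

## 6. Proof of Theorem B

By Proposition 4, the structure with parameters $(s,\tau)$ has coefficient $(p,q)$ exactly when $H(s+j)=0$, where

$$H(u)=p\,(\pi+c(u))+qu-2\pi.$$

Regard $H$ as a holomorphic function on a small fixed disc about $0\in\mathbb C$. For $(p,q)=(2,0)$ it has a triple zero at $0$ and no other zero. By Rouché's theorem, for $(p,q)$ in a small square $U$ centred at $(2,0)$ it has exactly three zeros, counted with multiplicity. They tend to $0$ as $(p,q)\to(2,0)$.

**Pairs of zeros give structures.** Let $u,u'$ be two of the three zeros, either both real or complex conjugate. Put

$$s=\tfrac12(u+u'),\qquad\tau=-\tfrac14(u-u')^2.$$

The monic real quadratic with zeros $u,u'$ divides $H$ and vanishes at $w=s+j$. So $H(w)=0$. **If $u+u'>0$, we therefore obtain a structure with coefficient $(p,q)$.** It is hyperbolic for a nonreal pair, Euclidean for a double zero, and spherical for two distinct real zeros.

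To find the sign of $u+u'$, write $c(w)=w\,b(w)$, where $b(w)=2Vw^2+\cdots$ is even. Apply $\operatorname{Re}-s\operatorname{Im}$ to the equation $H(w)=0$. This gives

$$\pi(p-2)=p\,(s^2+\tau)\operatorname{Im}b(w).$$

Now $s^2+\tau=uu'$, and $\operatorname{Im}b(w)=2s\,(2V+O(s^2+|\tau|))$. Hence, for every such pair,

$$\operatorname{sign}(p-2)=\operatorname{sign}\big(uu'(u+u')\big).\tag{7}$$

**The discriminant.** A multiple zero must be real. A real number $u$ is a multiple zero exactly when

$$p=\frac{2\pi}{\pi+c(u)-uc'(u)}=2+\frac{8V}\pi u^3+O(u^5),\qquad q=-p\,c'(u)=-12Vu^2+O(u^4).$$

The branches $u>0$ and $u<0$ of this curve are graphs over $q<0$. Call them $p=g(q)$ and $p=f(q)$ respectively, and put $f=g=2$ for $q\ge0$. Both limits in the theorem equal

$$\frac{8V}{\pi}(12V)^{-3/2}=\frac1{\pi\sqrt{27V}}.$$

Differentiating $H(u)=0$ along the curve, and using $H'(u)=0$, gives

$$\frac{dp}{dq}=-\frac u{\pi+c(u)}.$$

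This slope vanishes at $u=0$ and is decreasing in $u$. Also $q$ is decreasing in $u$ for $u>0$ and increasing for $u<0$. So $f$ and $g$ are $C^1$, $g$ is convex and $f$ is concave.

The curve cuts $U$ into two components, and the number of real zeros is constant on each. For $p=2$ we have $H(u)=u\,(q+4Vu^2+O(u^4))$. So there are three real zeros in the component $\{f(q)<p<g(q)\}$, and one in the other component.

**The cases.**

*Suppose $p>g(q)$.* There is a nonreal conjugate pair $u,u'$. Since $uu'>0$ and $p>2$, (7) gives $u+u'>0$. We obtain a hyperbolic structure.

*Suppose $p=g(q)$ and $q<0$.* There is a positive double zero. We obtain a Euclidean structure.

*Suppose $f(q)\le p<g(q)$ and $q<0$.* The zeros $u_1\le u_2\le u_3$ are real and not all equal. By Rolle's theorem, $H''=pc''$ vanishes strictly between $u_1$ and $u_3$. Its only small zero is $0$, so $u_1<0<u_3$. Also $u_2<u_3$, because $p\ne g(q)$.

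- If $u_2\ge0$, the pair $u_2,u_3$ gives a spherical structure, and (7) shows that $p\ge2$.
- If $u_2<0$, then (7) for the pair $u_1,u_2$ shows that $p<2$. Applied to the other two pairs, (7) gives $u_1+u_3>0$ and $u_2+u_3>0$. Both pairs give spherical structures.

For $f(q)<p<2$ we have $u_1<u_2<0$. The two structures then differ, since the rotation angle $s$ of $l$ differs. As $p$ decreases to $f(q)$, the zeros $u_1,u_2$ merge, and both structures converge to the one with coefficient $(f(q),q)$. So the coefficient does not determine the structure locally there.

*Foliations.* Take $s=0$. Since $c$ is odd, $\operatorname{Re}c(j)=0$. So the foliation of Proposition 4 has

$$p=2,\qquad q=-2\operatorname{Im}c(j)=4V\tau+O(\tau^2).$$

Every small $q$ occurs, and the transverse curvature $-\tau$ has the sign of $-q$. ∎

## 7. Proof of Proposition C

Suppose $(*)$ fails. Then $G$ is generated by $\mu$ and possibly the rotation of order $2$, so it consists of diagonal matrices. Hence $\Gamma$ permutes the planes $\{y=\text{const}\}$, and acts isometrically on the $y$-line.

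The projection of $\Lambda$ to the $(x,y)$-plane is a $\mu$-invariant lattice, so it contains $(0,2y)$ whenever it contains $(x,y)$. Thus $y(\Lambda)$ is infinite cyclic, and $\Gamma$ acts on the $y$-line through a discrete infinite dihedral group. This group has two orbits of reflection points. Since $\Sigma$ is connected, all its lifts lie over the orbit of $0$.

Choose $y_0$ in the other orbit. The plane $\{y=y_0\}$ misses the singular set, and its translates form a locally finite disjoint family. So its stabilizer acts on it freely and cocompactly. Some element of the stabilizer exchanges the two sides of the plane, and therefore reverses the orientation of the plane. The quotient is a closed nonorientable surface foliated by fibres, that is, a Klein bottle in $M$. Its fundamental group injects into $\Gamma$, and hence into $\pi_1M$.

Kojima [6] proved that the nonsingular part of a closed orientable hyperbolic cone 3-manifold, with singular set a link and any cone angles, admits a complete hyperbolic metric of finite volume. But a torsion-free discrete subgroup of $PSL_2(\mathbb C)$ contains no Klein bottle group. Indeed, the normal subgroup $\mathbb Z^2$ would be parabolic, the whole group would fix its fixed point, and the stabilizer of a parabolic fixed point is abelian. So there is no hyperbolic cone structure. Theorem B fails too, since the coefficients $(p,0)$ with $p>2$ would give one.

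**An example.** In Nil put

$$a=e_1+e_2,\qquad b=e_1-e_2,\qquad\zeta=aba^{-1}b^{-1}=-2e_3.$$

The lattice $\Lambda=\langle a,b\rangle$ consists of the elements $\zeta^\nu a^nb^{n'}$, and conjugation by $\mu$ exchanges $a$ and $b$. Let $\Gamma=\Lambda\rtimes\langle\mu\rangle$. Point stabilizers in $\Gamma$ have order at most $2$.

A nontrivial element with a fixed point has the form $\zeta^\nu a^nb^{n'}\mu$. It shifts $x$ by $n+n'$, so $n'=-n$, and it equals $a^n(\zeta^\nu\mu)a^{-n}$. Furthermore

$$(ab)(\zeta^\nu\mu)(ab)^{-1}=\zeta^{\nu+1}\mu.$$

So every nontrivial element with a fixed point is conjugate to $\mu$. The ramification locus of $\Gamma\backslash\mathrm{Nil}$ is therefore a single circle, the image of the $x$-axis, and it is transverse to the fibration. Here $G=\{1,\mu\}$, so $(*)$ fails. ∎

For related regeneration results in other geometries, see [4, 5, 9].
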